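\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amscd,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{construction}[theo]{Construction}
\newtheorem{descrip}[theo]{Description}

\newcommand{\RedAtl}{(\mathbf{Red\,Atl})}
\newcommand{\RedOrb}{(\mathbf{Red\,Orb})}
\newcommand{\Gpd}{(\mathbf{PE\acute{E}\,Gpd})}
\newcommand{\OrbEff}{(\mathbf{Orb}^{\mathbf{eff}})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
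\newcommand{\CA}{\mathscr{A}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\germ}{germ}
\DeclareMathOperator{\Germ}{Germ}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Reduced orbifolds: atlases and groupoids]
{A short proof that atlases and groupoids give the same bicategory of reduced orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Tommasini showed that reduced orbifold atlases, with refinements inverted, form a bicategory equivalent to that of proper, effective, \'etale groupoids, with Morita equivalences inverted. We give a short direct proof. Every diagram in the definition of a bicategory of fractions has one free vertex, and that vertex can always be replaced by an atlas. This yields both the bicategory of atlases and the equivalence, without saturations and without any general theorem on induced pseudofunctors or on equivalences of localizations. We also repair the construction of the first bicategory: refinements are not closed under $2$-isomorphisms.
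\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A reduced orbifold can be presented by

\begin{enumerate}[(1)]
 \item an atlas of charts with effective actions of finite groups;
 \item a proper, effective, \'etale Lie groupoid;
 \item an effective Deligne--Mumford $C^\infty$-stack.
\end{enumerate}

Pronk~\cite{Pr} identified (2) with (3) by inverting the class $\W$ of Morita equivalences in the $2$-category $\Gpd$ of such groupoids. Building on work of Pohl~\cite{Po}, Tommasini~\cite{To} brought (1) into the picture. He defined a $2$-category $\RedAtl$ of atlases, a $2$-functor $\F:\RedAtl\to\Gpd$, and a bicategory $\RedOrb$ in which the class $\V$ of refinements is inverted. We reprove his main results, assuming the axiom of choice as he does.

\begin{theoA}[Theorem~\ref{theo-main}]
The $2$-functor $\F$ induces an equivalence of bicategories $\G$ for which the square below commutes strictly.
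\[
\begin{CD}
\RedAtl @>{\F}>> \Gpd\\
@V{\U_\V}VV @VV{\U_\W}V\\
\RedOrb @>{\G}>> \Gpd[\W^{-1}]
\end{CD}
\]
\end{theoA}

\begin{theoB}[Theorem~\ref{theo-stacks}]
The bicategory $\RedOrb$ and the $2$-category $\OrbEff$ of effective orbifold stacks are equivalent.
\end{theoB}

The proof has three steps.

\begin{itemize}
 \item Morphisms and $2$-morphisms of atlases are smooth functors and natural transformations written in local terms (Proposition~\ref{prop-F}). So atlases and groupoids are the objects of a single $2$-category $\CC$.
 \item A Morita equivalence into an atlas becomes a refinement once its source is cut into small charts (Proposition~\ref{prop-refine}).
 \item Hence the free vertex of any diagram defining $\CC[\W^{-1}]$ can be replaced by an atlas (Lemma~\ref{lem-apex}). It follows that both bicategories in Theorem~A are sub-bicategories of $\CC[\W^{-1}]$ equivalent to the whole.
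\end{itemize}

The only earlier proof that we know is the one in~\cite{To}. It characterizes the morphisms of atlases that give Morita equivalences, computes the saturation of $\V$, and proves uniqueness results for $2$-morphisms. It then relies on two companion papers: \cite{T2} for the existence of $\G$, and \cite{T3} for a criterion, in five conditions, for $\G$ to be an equivalence. None of this is needed here, nor is the criterion of~\cite[Proposition~24]{Pr}. For Theorem~A we quote only what is needed to state it, namely the construction of bicategories of fractions and the fact that it applies to $\Gpd$.

Most ingredients have precedents. The local facts on orbifolds go back to Moerdijk and Pronk~\cite{MP}; see also~\cite{MM}. Proposition~\ref{prop-F} is due to Pohl for morphisms and to Tommasini for $2$-morphisms. Proposition~\ref{prop-refine} can be assembled from~\cite[\S6]{To}, and restriction to an atlas is also how the five conditions are checked there. We prove all of these. Lemma~\ref{lem-apex} is a $2$-dimensional form of a classical lemma on localizing subcategories~\cite[Proposition~7.2.1]{KS}. For cofinal classes of morphisms, with no change of objects, compare Roberts~\cite{Ro} and Pronk--Scull~\cite[Theorem~4.3]{PS}. The saving in this paper comes from applying the restriction to the definition of fractions itself, and from working inside $\CC$, where $\G$ is a conjugate of an inclusion and so inherits its coherence.

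One point in the statement needs care. Contrary to~\cite[Proposition~7.1]{To}, the class $\V$ fails one of Pronk's axioms (Remark~\ref{rem-BF5}). The bicategory $\RedOrb$ exists nonetheless, with the cells and the universal property claimed for it (Proposition~\ref{prop-RedOrb}).

\section{Atlases and their germs}

Manifolds are Hausdorff, paracompact and of constant dimension. For a map $\pi$ from a manifold $M$ to a set, let $\Germ(\pi)$ be the groupoid over $M$ of all germs of locally defined diffeomorphisms $\lambda$ of $M$ with $\pi\lambda=\pi$. The germs of any one $\lambda$ form an open set of arrows, identified with $\dom\lambda$ by the source map. This makes $\Germ(\pi)$ a smooth \'etale groupoid, except that its space of arrows need not be Hausdorff or paracompact.

We recall the definitions of~\cite[\S\S1, 2, 6]{To}.

\begin{defin}
Let $X$ be a paracompact, second countable, Hausdorff space. A \emph{chart} $(\tX_i,G_i,\pi_i)$ consists of a connected open set $\tX_i\subseteq\mathbb{R}^n$, a finite group $G_i$ of diffeomorphisms of it, and an invariant map $\pi_i$ inducing a homeomorphism from $\tX_i/G_i$ to an open subset of $X$. A \emph{change of charts} is a diffeomorphism $\lambda$ from a component of $\pi_i^{-1}(O)$, with $O\subseteq\pi_i(\tX_i)$ open, to an open subset of $\tX_j$, such that $\pi_j\lambda=\pi_i$. An \emph{atlas} $\X$ is a family of $n$-dimensional charts covering $X$ such that, whenever $\pi_i(x)=\pi_j(y)$, some change of charts sends $x$ to $y$.
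\end{defin}

Put $M_\X=\coprod_i\tX_i$, let $\pi_\X:M_\X\to X$ be the projection, and set
\[\F\X:=\Germ(\pi_\X).\]

\begin{rem}\label{rem-small}
A point of $\tX_i$ has arbitrarily small connected open neighborhoods $S$ that are invariant under its stabilizer and disjoint from their other translates. Such an $S$ is a component of $\pi_i^{-1}\pi_i(S)$. So every arrow of $\F\X$ is the germ of a change of charts, with domain as small as we like.
\end{rem}

\begin{defin}\label{def-mor}
A \emph{morphism} $\X\to\Y$ consists of

\begin{itemize}
 \item a continuous map $f:X\to Y$ and a smooth map $\tf:M_\X\to M_\Y$ with $\pi_\Y\tf=f\pi_\X$ (each chart, being connected, is sent into one chart, and these restrictions of $\tf$ are the \emph{local lifts});
 \item a set $P$ of changes of charts of $\X$ whose germs exhaust the arrows of $\F\X$, and for each $\lambda\in P$ a change of charts $\nu(\lambda)$ of $\Y$ with $\tf\lambda=\nu(\lambda)\tf$ on $\dom\lambda$.
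\end{itemize}
The rule
\begin{equation}\label{eq-mor}
\germ_x\lambda\longmapsto\germ_{\tf(x)}\nu(\lambda)
\end{equation}
must be well defined and preserve products and identities. Pairs $(P,\nu)$ giving the same rule are identified. A \emph{refinement} is a morphism over the identity of $X$ whose local lifts are open embeddings.
\end{defin}

\begin{defin}\label{def-2mor}
Take two morphisms over the same $f$, with lifts $\tf^1,\tf^2$. A \emph{$2$-morphism} between them consists of open sets $O_a$ covering the charts of $\X$, and changes of charts $\delta_a$ of $\Y$ with $\tf^2=\delta_a\tf^1$ on $O_a$. The rule
\begin{equation}\label{eq-2mor}
x\longmapsto\germ_{\tf^1(x)}\delta_a\qquad(x\in O_a)
\end{equation}
must be well defined and natural with respect to the two rules~\eqref{eq-mor}. Families giving the same rule are identified.
\end{defin}

Compositions are formed by shrinking domains and composing the local data. In the evident notation, they are $\nu_g(\nu_f(\lambda))$ for morphisms, $\sigma_b\circ\delta_a$ for vertical composition, and $\xi_c\circ\nu_{g^1}(\delta_a)$ for horizontal composition.

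We need one classical fact on finite group actions, which is also~\cite[Lemma~2.11]{MM}.

\begin{lem}\label{lem-rigid}
Let $G$ be a finite group of diffeomorphisms of a connected manifold $N$. Let $O\subseteq N$ be non-empty, open and connected, and let $h:O\to N$ be smooth with $h(x)\in Gx$ for all $x$. Then $h=g|_O$ for a unique $g\in G$.
\end{lem}

\begin{proof}
The group preserves a Riemannian metric, so distinct elements have distinct $1$-jets at every point. The finitely many closed sets $\{h=g\}$ cover $O$, so their interiors have dense union. Hence the closed sets $\{j^1h=j^1g\}$ cover $O$. They are disjoint, so exactly one of them is $O$.
\end{proof}

\section{From atlases to groupoids}

A Lie groupoid $K=(K_1\rightrightarrows K_0)$ is \emph{\'etale} if its source and target maps $s,t$ are local diffeomorphisms, and \emph{proper} if $(s,t)$ is proper. The quotient map $q:K_0\to|K|$ to the orbit space is open, since $q^{-1}q(O)=t(s^{-1}O)$. If $K$ is \'etale, the \emph{effect} of an arrow is the germ of $t\sigma$, where $\sigma$ is a local section of $s$ through that arrow. Effects define a functor $K\to\Germ(q)$ which is a local diffeomorphism on arrows, and $K$ is \emph{effective} if this functor is injective.

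The $2$-category $\Gpd$ consists of the proper, effective, \'etale groupoids with second countable orbit space, smooth functors, and smooth natural transformations. Second countability of $|K|$ and constancy of the dimension are tacit in~\cite{To}; they match the definition of an atlas.

\begin{lem}
The groupoid $\F\X$ belongs to $\Gpd$, and its orbit space is $X$.
\end{lem}

\begin{proof}
A groupoid of germs is \'etale and effective. The orbits are the fibers of the continuous open surjection $\pi_\X$, so the orbit space is $X$.

Let $(x,y)\in\tX_i\times\tX_j$. If $\pi_i(x)\neq\pi_j(y)$, there are no arrows over some neighborhood of $(x,y)$, because $X$ is Hausdorff. Otherwise take a change of charts $\lambda:S\to\tX_j$ with $x\in S$. By Lemma~\ref{lem-rigid}, each arrow from $S$ to $\tX_j$ is a germ of $g\lambda$ for a unique $g\in G_j$. So over $S\times\tX_j$ the map $(s,t)$ is
\[G_j\times S\longrightarrow S\times\tX_j,\qquad(g,z)\longmapsto(z,g\lambda(z)),\]
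a finite disjoint union of closed embeddings. Therefore $(s,t)$ is proper and the space of arrows is Hausdorff. It is paracompact because its part over each $\tX_i\times\tX_j$ is $\sigma$-compact.
\end{proof}

\begin{prop}\label{prop-F}
The rules~\eqref{eq-mor} and~\eqref{eq-2mor} identify morphisms $\X\to\Y$ with smooth functors $\F\X\to\F\Y$, and $2$-morphisms with smooth natural transformations. They respect identities and all compositions. Thus atlases form a $2$-category $\RedAtl$, and $\F$ is a $2$-functor which is an isomorphism on every hom-category.
\end{prop}

\begin{proof}
In source coordinates the two rules are the maps $\tf$ and $\tf^1$, so they are smooth. By definition they give a functor and a natural transformation, and these determine the morphism and the $2$-morphism. Passing to germs turns the three formulas after Definition~\ref{def-2mor} into the usual compositions of functors and of natural transformations. Only surjectivity remains.

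Let $\phi$ be a smooth functor. Then $\tf:=\phi_0$ descends to a continuous map of orbit spaces. Write $\phi(\germ_x\lambda)=\germ_{\tf(x)}\omega$, with $\omega$ a change of charts. The germs of $\omega$ form an open set, so the same equation holds at all points near $x$. Let $P$ consist of the changes of charts $\lambda$ for which one $\omega$ works on all of $\dom\lambda$, and let $\nu(\lambda)$ be such an $\omega$. By Remark~\ref{rem-small} the germs of $P$ exhaust the arrows. Taking targets gives $\tf\lambda=\nu(\lambda)\tf$, so we have a morphism inducing $\phi$.

Let $\alpha$ be a smooth natural transformation. Its existence forces the two maps of orbit spaces to agree. Write $\alpha(a)=\germ_{\tf^1(a)}\delta_a$ for each $a\in M_\X$. As before, the same $\delta_a$ works on a neighborhood $O_a$ of $a$, and $(O_a,\delta_a)_a$ is a $2$-morphism inducing $\alpha$.
\end{proof}

\section{Refining a Morita equivalence}

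A smooth functor $\phi:K\to L$ is a \emph{Morita equivalence} if the map $L_1\times_{s,\phi_0}K_0\to L_0$ given by $t$ is a surjective submersion, and $K_1$ is the pullback of $L_1$ along $\phi_0\times\phi_0$. For \'etale groupoids this means that
\begin{equation}\label{eq-Morita}
\text{$\phi_0$ is a local diffeomorphism and $\phi$ is an equivalence of abstract groupoids.}
\end{equation}
Indeed, the first condition makes $\phi_0$ a submersion, and the second then gives $\dim K_0=2\dim K_0-\dim L_0$. Conversely, under~\eqref{eq-Morita} the first map is a surjective local diffeomorphism, and the map from $K_1$ to the pullback is a bijection between manifolds \'etale over $L_1$.

\begin{rem}\label{rem-conj}
If $p:M'\to M$ is a local diffeomorphism, conjugation by the germs of $p$ is a fully faithful smooth functor $p_*:\Germ(\pi p)\to\Germ(\pi)$. When both are in $\Gpd$ and the image of $p$ meets every orbit, $p_*$ is a Morita equivalence. In particular \emph{refinements give Morita equivalences}: for a refinement with lift $p$, the equation $p\lambda=\nu(\lambda)p$ says that its functor is $p_*$.
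\end{rem}

\begin{lem}\label{lem-local}
Let $K$ be in $\Gpd$. Every $x\in K_0$ has arbitrarily small neighborhoods $S$ on which the isotropy group $K_x$ acts so that $(S,K_x,q|_S)$ is a chart on $|K|$. The effect functor $K\to\Germ(q)$ is an isomorphism.
\end{lem}

\begin{proof}
The map $q$ is open and the proper map $(s,t)$ is closed. So $|K|$ is locally compact and Hausdorff, and being second countable it is paracompact.

The group $K_x$ is compact and discrete, hence finite. Choose local sections $\sigma_g$ of $s$ through its elements, with $\sigma_1$ the unit section, and put $g\cdot y=t\sigma_g(y)$. For every small enough open neighborhood $N$ of $x$:

\begin{itemize}
 \item $\sigma_g(h\cdot y)\,\sigma_h(y)=\sigma_{gh}(y)$ on $N$, since both sides are sections of $s$ that agree at $x$;
 \item every arrow between points of $N$ lies on some $\sigma_g$, since $(s,t)$ maps the complement of these sections to a closed set missing $(x,x)$.
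\end{itemize}
Take $N$ inside a coordinate domain, and let $S$ be the component of $x$ in the open set $\{y\in N: g\cdot y\in N\text{ for all }g\}$. By the first point $K_x$ acts on $S$. By the second, its orbits are the fibers of $q|_S$. The action is effective because $K$ is, so we have a chart.

It remains to show that every arrow $\gamma:x\to y$ of $\Germ(q)$ is an effect. Since $q(x)=q(y)$, we may compose with the effect of an arrow $y\to x$ and assume $y=x$. Lemma~\ref{lem-rigid}, applied to $S$, then shows that $\gamma$ is the effect of an element of $K_x$.
\end{proof}

\begin{prop}\label{prop-refine}
Let $K$ be in $\Gpd$.
\begin{enumerate}[\upshape(a)]
 \item There are an atlas $\Z$ and a Morita equivalence $u:\F\Z\to K$.
 \item Given a Morita equivalence $w:K\to\F\X$, they can be chosen so that $wu$ comes from a refinement $\Z\to\X$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Cover $K_0$ by charts $S$ as in Lemma~\ref{lem-local}, and let $p:\coprod S\to K_0$ be the obvious map. Two points with the same image in $|K|$ are joined by an arrow, whose effect gives a change of charts by Remark~\ref{rem-small}. So these charts form an atlas $\Z$ on $|K|$. Take $u=p_*:\Germ(qp)\to\Germ(q)\cong K$.

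(b) By~\eqref{eq-Morita} we can take each $S$ so small that $w_0|_S$ is an open embedding. Also by~\eqref{eq-Morita}, the induced map $|K|\to X$ is a continuous open bijection. Use it to regard $\Z$ as an atlas on $X$, which does not change $\F\Z$. The morphism corresponding to $wu$ then lies over the identity and has local lifts $w_0|_S$.
\end{proof}

\section{Bicategories of fractions and the bicategory $\RedOrb$}

All $2$-morphisms in the $2$-categories below are invertible. We write whiskering by juxtaposition, vertical composition as $\odot$, and all identities as $1$. Pronk's axioms for a class $\W$ of morphisms in such a $2$-category $\CC$, in the form used in~\cite{To,T1}, are as follows.

\begin{enumerate}[({BF}1)]
 \item $\W$ contains the identities.
 \item $\W$ is closed under composition.
 \item Each pair $(f,v)$ with a common target and $v\in\W$ has a \emph{square} $(v',f',\rho)$, where $v'\in\W$ and $\rho:fv'\Rightarrow vf'$.
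 \item Each $\alpha:wf\Rightarrow wg$ with $w\in\W$ has a \emph{lift} $(v,\beta)$, where $v\in\W$, $\beta:fv\Rightarrow gv$ and $w\beta=\alpha v$. Any two lifts $(v,\beta)$, $(v',\beta')$ have a \emph{comparison} $(z,z',\zeta)$, where $vz\in\W$, $\zeta:vz\Rightarrow v'z'$ and $\beta'z'\odot f\zeta=g\zeta\odot\beta z$.
 \item $\W$ is closed under $2$-isomorphisms.
\end{enumerate}

\begin{descrip}\label{descrip}
The bicategory $\CC[\W^{-1}]$ has the objects of $\CC$. Its morphisms $A\to B$ are the \emph{spans} $(w,f)$, with $w:A'\to A$ in $\W$ and $f:A'\to B$. A $2$-morphism $(w^1,f^1)\Rightarrow(w^2,f^2)$ is the class of a \emph{representative} $(v^1,v^2,\mu,\delta)$, where
\[w^1v^1\in\W,\qquad\mu:w^1v^1\Rightarrow w^2v^2,\qquad\delta:f^1v^1\Rightarrow f^2v^2.\]
A second, primed representative lies in the same class if there is a \emph{witness} $(z,z',\sigma^1,\sigma^2)$. This means that $w^1v^1z\in\W$, $\sigma^1:v'^1z'\Rightarrow v^1z$, $\sigma^2:v^2z\Rightarrow v'^2z'$, and
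\[w^2\sigma^2\odot\mu z\odot w^1\sigma^1=\mu'z',\qquad f^2\sigma^2\odot\delta z\odot f^1\sigma^1=\delta'z'.\]
To compose spans one fixes a \emph{choice of squares}, one for each pair $(f,v)$. It must be $(v,1,1)$ when $f=1$ and $(1,f,1)$ when $v=1$. Then $(v,g)\circ(w,f)=(wv',gf')$. Finally $\U_\W(f)=(1,f)$ and $\U_\W(\delta)=[1,1,1,\delta]$.
\end{descrip}

\begin{theo}[{\cite[\S2 and Theorem~21]{Pr}, \cite{T1}}]\label{theo-Pronk}
Under \textup{(BF1)--(BF5)} these data form a bicategory with identity unitors and invertible $2$-morphisms. The strict functor $\U_\W$ is universal among pseudofunctors sending $\W$ to equivalences, and $(w,1)$ is a quasi-inverse of $\U_\W(w)$. Vertical composites, whiskerings and associators are obtained by pasting representatives, chosen squares, and finitely many auxiliary squares and lifts. The results do not depend on the representatives or on the auxiliary data.
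\end{theo}

We shall evaluate these pastings only in three degenerate cases, in which all the squares commute strictly. Let $\Gamma=[v^1,v^2,\mu,\delta]$ be as above, and let $e=(\eps,1)$ with $\eps\in\W$ be composable with it on the indicated side.

\begin{enumerate}[({P}1)]
 \item $\Gamma\circ e=[v^1,v^2,\eps\mu,\delta]$.
 \item Suppose that the chosen square for $(f^m,\eps)$ is $(u^m,h^m,1)$ for $m=1,2$. If $v^mz=u^mz^m$ and $\delta z=\eps\delta'$, with $z\in\W$ and $\delta':h^1z^1\Rightarrow h^2z^2$, then $e\circ\Gamma=[z^1,z^2,\mu z,\delta']$.
 \item Suppose that both bracketings of three spans use only squares with $\rho=1$, and give the same middle object with the same maps to the three given middle objects. Then the associator is the identity.
\end{enumerate}

Squares, lifts, comparisons, spans, representatives and witnesses all have the same shape. Each adds to some given data one object, its \emph{apex}, together with morphisms out of the apex and $2$-morphisms between composites starting there, subject to equations. Exactly one composite, its \emph{leg}, is required to lie in $\W$:
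\[
\begin{array}{c|c|c|c|c|c}
\text{square}&\text{lift}&\text{comparison}&\text{span}&\text{representative}&\text{witness}\\ \hline
v'&v&vz&w&w^1v^1&w^1v^1z
\end{array}
\]

Let $\CA\subseteq\CC$ be a full sub-$2$-category, and let $\V\subseteq\W$ be a class of morphisms of $\CA$ satisfying (BF1) and (BF2). We speak of $\V$-squares, $\V$-spans, and so on, when all objects are in $\CA$ and the leg is in $\V$. We call $(\CA,\V)$ \emph{cofinal} in $(\CC,\W)$ if, for every $w\in\W$ with target in $\CA$, there is a morphism $u$ with $wu\in\V$.

\begin{lem}\label{lem-apex}
Let $(\CC,\W)$ satisfy \textup{(BF1)--(BF5)}, and let $(\CA,\V)$ be cofinal in it.
\begin{enumerate}[\upshape(a)]
 \item $(\CA,\V)$ satisfies \textup{(BF3)} and \textup{(BF4)}.
 \item Every span between objects of $\CA$ is isomorphic to a $\V$-span.
 \item Every $2$-morphism between $\V$-spans has a $\V$-representative, and any two of its $\V$-representatives have a $\V$-witness.
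 \item Suppose that $\V$ also satisfies \textup{(BF5)}, and that the choice of squares for $(\CC,\W)$ extends one for $(\CA,\V)$. Then the inclusion induces a strict functor $\CA[\V^{-1}]\to\CC[\W^{-1}]$ which is an equivalence on every hom-category.
\end{enumerate}
\end{lem}

\begin{proof}
Take a diagram of any of the six kinds whose given data lie in $\CA$, and let $\ell$ be its leg. Choose $u$ with $\ell u\in\V$, and precompose with $u$ everything that starts at the apex. Whiskering preserves the equations. The new apex is in $\CA$ and $\CA$ is full, so we obtain a $\V$-diagram of the same kind over the same data.

For squares, lifts and comparisons this is (a). A span $(w,f)$ becomes $(wu,fu)$, and $[1,u,1,1]$ is an isomorphism from the new span to the old one, which gives (b). A representative stays in its class, as witnessed by $(u,1,1,1)$, and a witness becomes a $\V$-witness, which gives (c).

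In (d), auxiliary squares and lifts in $(\CA,\V)$ also serve in $(\CC,\W)$. So the inclusion preserves all compositions and associators. It is essentially surjective on hom-categories by (b) and fully faithful on them by (c).
\end{proof}

From now on $\V$ is the class of refinements and $\W$ that of Morita equivalences. Morita equivalences of \'etale groupoids satisfy (BF1)--(BF5) by~\cite[\S4.1]{Pr}. If the target of one is in $\Gpd$, so is its source~\cite[Example~5.21(2), Proposition~5.26]{MM}. Hence the axioms hold in $\Gpd$.

\begin{construction}\label{cons-C}
Let $\CC$ have as objects all atlases and all objects of $\Gpd$. Put $\F K=K$ for a groupoid $K$, and
\[\CC(A,B):=\Gpd(\F A,\F B).\]
This is $\Gpd$ with some objects repeated, so its Morita equivalences, again denoted by $\W$, satisfy (BF1)--(BF5). By Proposition~\ref{prop-F}, $\RedAtl$ and $\Gpd$ are disjoint full sub-$2$-categories of $\CC$. The identity functor of $\F\X$ is an isomorphism $\eps_\X:\F\X\to\X$ in $\CC$. For morphisms $f$ and $2$-morphisms $\delta$ from an atlas $\X$ to an atlas $\Y$, we have
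\begin{equation}\label{eq-eps}
f\eps_\X=\eps_\Y\,\F f,\qquad\delta\eps_\X=\eps_\Y\,\F\delta.
\end{equation}
The pair $(\Gpd,\W)$ is cofinal in $(\CC,\W)$ because of the isomorphisms $\eps_\X$. The pair $(\RedAtl,\V)$ is cofinal by Remark~\ref{rem-conj} and Proposition~\ref{prop-refine}(b).
\end{construction}

\begin{rem}\label{rem-BF5}
Refinements thus satisfy (BF1)--(BF4), but they fail (BF5). On $\mathbb{C}^*$, let $\X$ consist of the chart $(\mathbb{C}^*,\{\pm1\},z\mapsto z^2)$, and let $\Y$ consist of this chart and the identity chart. Let $p^1$ be the identity map onto the first chart of $\Y$, and $p^2$ the squaring map onto the second. Then $p^1_*$ is a refinement and $p^2_*$ is not, although $z\mapsto\germ_zp^2\circ(\germ_zp^1)^{-1}$ is a $2$-isomorphism between them.
\end{rem}

Let $\V^+$ be the class of morphisms of atlases that are $2$-isomorphic to refinements. It satisfies (BF1), (BF2) and (BF5), and it is cofinal because $\V\subseteq\V^+\subseteq\W$. By Lemma~\ref{lem-apex}(a) it satisfies all five axioms.

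\begin{prop}\label{prop-RedOrb}
Fix any choice of $\V$-squares and extend it to $\V^+$. The $\V$-spans, with all $2$-morphisms between them, form a sub-bicategory $\RedOrb$ of $\RedAtl[(\V^+)^{-1}]$ whose inclusion is an equivalence. Its $2$-morphisms are the $\V$-representatives modulo $\V$-witnesses. The functor $\U_\V:\RedAtl\to\RedOrb$ is universal among pseudofunctors sending refinements to equivalences.
\end{prop}

\begin{proof}
The $\V$-spans are closed under composition by (BF2) and the choice of squares. The claims on the inclusion and on $2$-morphisms are Lemma~\ref{lem-apex}(b) and (c), applied to $\V\subseteq\V^+$. Inverting $\V$ is the same as inverting $\V^+$, so the universal property follows from Theorem~\ref{theo-Pronk}.
\end{proof}

So $\RedOrb$ is given by Description~\ref{descrip} for the pair $(\RedAtl,\V)$, with Pronk's operations. This is the bicategory of~\cite[Description~7.7]{To}.

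\section{The equivalence $\G$}

\begin{theo}\label{theo-main}
For any choices of squares defining $\RedOrb$ and $\Gpd[\W^{-1}]$, there is an equivalence of bicategories $\G:\RedOrb\to\Gpd[\W^{-1}]$ with
\[\G\X=\F\X,\qquad\G(w,f)=(\F w,\F f),\qquad\G[v^1,v^2,\mu,\delta]=[\F v^1,\F v^2,\F\mu,\F\delta].\]
It satisfies $\G\circ\U_\V=\U_\W\circ\F$.
\end{theo}

\begin{proof}
Choose squares in $\CC$ as follows. Keep those already chosen for $(\RedAtl,\V^+)$ and for $(\Gpd,\W)$. For a pair $(f,\eps_\Y)$, with $f:\X\to\Y$ a morphism of atlases, take $(\eps_\X,\F f,1)$. This is a square by~\eqref{eq-eps}, and it is the prescribed one when $f=1$. These three families of pairs are disjoint, and we complete the choice in any way.

\emph{The equivalence.} By Lemma~\ref{lem-apex}(d) and Proposition~\ref{prop-RedOrb}, the inclusions
\[\RedOrb\xrightarrow{\ I\ }\CC[\W^{-1}]\xleftarrow{\ J\ }\Gpd[\W^{-1}]\]
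are strict functors and are equivalences on hom-categories. In $\CC[\W^{-1}]$ every groupoid is equivalent to an atlas, by Proposition~\ref{prop-refine}(a). Every atlas is equivalent to a groupoid, by means of $e_\X:=(\eps_\X,1):\X\to\F\X$. So $I$ and $J$ are equivalences of bicategories.

\emph{The formulas.} Define $\G$ on objects and spans as in the statement. For a $\V$-span $a=(w,f):\X\to\Y$ with apex $\X'$, our choice of squares gives
\begin{equation}\label{eq-natural}
e_\Y\circ a=(w\eps_{\X'},\F f)=(\eps_\X\F w,\F f)=\G a\circ e_\X.
\end{equation}
Now transport the structure of $I$ along the equivalences $e_\X$. Precomposition with $e_\X$ is fully faithful, so there is exactly one extension of $\G$ to a pseudofunctor for which $e:I\Rightarrow\G$ is pseudonatural, with the identities~\eqref{eq-natural} as its $2$-morphisms. It takes values in $\Gpd[\W^{-1}]$, because $J$ is fully faithful on hom-categories. As $J\G\simeq I$, it is an equivalence.

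For $\Gamma=[v^1,v^2,\mu,\delta]$ with apex $\X''$, the $2$-morphism $\G\Gamma$ is characterized by $\G\Gamma\circ e_\X=e_\Y\circ\Gamma$. By~\eqref{eq-eps} we can apply (P2) with $z=\eps_{\X''}$, $z^m=\F v^m$ and $\delta'=\F\delta$. Together with (P1) this gives
\[e_\Y\circ\Gamma=[\F v^1,\F v^2,\eps_\X\F\mu,\F\delta]=[\F v^1,\F v^2,\F\mu,\F\delta]\circ e_\X,\]
which proves the third formula.

\emph{The square.} The formulas show that $\G\U_\V$ and $\U_\W\F$ agree on objects, morphisms and $2$-morphisms. The second is strict, so it remains to see that the first is. The unit constraints of $\G$ are identities, as the unitors are. For $a:\X\to\Y$ and $b:\Y\to\Z$, the composition constraint whiskered with $e_\X$ is, by construction, the chain of associators
\begin{align*}
(\G b\circ\G a)\circ e_\X&\cong\G b\circ(\G a\circ e_\X)=\G b\circ(e_\Y\circ a)\\
&\cong(\G b\circ e_\Y)\circ a=(e_\Z\circ b)\circ a\\
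&\cong e_\Z\circ(b\circ a)=\G(b\circ a)\circ e_\X.
\end{align*}
Let $a=(1,f)$ and $b=(1,g)$. Then every square used here has $\rho=1$, every bracketing has middle object $\F\X$, and its maps to the given middle objects agree by~\eqref{eq-eps}. By (P3) the three associators are identities.
\end{proof}

\section{The equivalence with effective orbifold stacks}

The last step is the same as in~\cite[\S9]{To}. Passing to the quotient stack is an equivalence from proper \'etale groupoids, with Morita equivalences inverted, to the full sub-$2$-category of orbifolds among Deligne--Mumford $C^\infty$-stacks. This is~\cite[Corollary~43]{Pr}, in the form given in~\cite[Theorem~9.26]{J}. With our conventions on dimension and countability, $\OrbEff$ is the full sub-$2$-category of the stacks presented by objects of $\Gpd$.

\begin{theo}\label{theo-stacks}
There is an equivalence of bicategories $\RedOrb\to\OrbEff$ that sends an atlas $\X$ to the quotient stack of $\F\X$.
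\end{theo}

\begin{proof}
An \'etale groupoid with a Morita equivalence to an object of $\Gpd$ is itself in $\Gpd$. So $\Gpd[\W^{-1}]$ is a full sub-bicategory of the bicategory of fractions of all proper \'etale groupoids, and the equivalence above restricts to an equivalence $\Gpd[\W^{-1}]\to\OrbEff$. Compose it with $\G$.
\end{proof}

\end{document}
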